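\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Lo}{\mathscr{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The first negative coefficient in Li's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, within a factor of $4.4$, how many Li coefficients must be examined to detect a failure of the Riemann hypothesis. In particular, a zero $\rho=\beta+i\gamma$ with $\beta>\frac12$ forces a negative coefficient of index at most $2.2X\log X$, where $X=|\rho|^2/(\beta-\frac12)$. This confirms the scale predicted by Voros, up to a logarithm that we show is necessary. The proof rests on a local form of Tur\'an's power sum method, in which a term is penalised only for its neighbours in the hyperbolic metric.
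\end{abstract}

\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run through the non-trivial zeros of the Riemann zeta function, counted with multiplicity. The Li coefficients, which also occur in earlier work of Keiper \cite{Ke}, are the numbers
\begin{equation}\label{lambda}
 \lambda_n=\sum_\rho \Re\,(1-z_\rho^{\,n}),\qquad z_\rho=\frac{\rho}{\rho-1},\qquad n\ge1 .
\end{equation}
Li's criterion \cite{Li} states that the Riemann hypothesis (RH) holds if and only if every $\lambda_n$ is non-negative. Bombieri and Lagarias \cite{BL} extended it to general multisets of complex numbers. Throughout, we put
\begin{equation}\label{Rdelta}
 R=\max_\rho|z_\rho|,\qquad \delta=\log R .
\end{equation}
Thus RH is the statement $\delta=0$, and in general $\delta$ is essentially the largest value of $(\beta-\frac12)/\gamma^2$.

Since only finitely many coefficients can ever be inspected, it is natural to ask how soon a zero off the critical line produces a negative one. Oesterl\'e (see \cite[\S2.3]{BPY}) showed that RH up to height $T$ implies $\lambda_n\ge0$ for $n\le T^2$. Brown \cite[Theorem 2]{Br} stated the longer range $n\le 2T^2\log T$, but Droll \cite{Dr} found a gap in the proof (see \cite[\S1]{Pa}). Voros \cite{V1}, \cite[\S1.2]{V2} compared the contribution of a single zero with the main term of $\lambda_n$, and placed the threshold of detection at the scale $\gamma^2/(\beta-\frac12)$, that is, at $1/\delta$.

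Such a comparison does not give an upper bound, because the contributions of different zeros may cancel. Brown \cite[Theorem 3]{Br} proved that finitely many inequalities $\lambda_n\ge0$ do yield a zero-free region. Paloj\"arvi \cite{Pa} gave an explicit result of this kind for a wide class of functions. For $\zeta(s)$ it provides a negative coefficient with $n\ll\delta^{-2}\log^3(1/\delta)$. She also treated the special case of a single offending zero. To our knowledge, all previous bounds that allow an arbitrary configuration of zeros exceed the predicted scale by a power of $1/\delta$.

We find the true order of magnitude.

\begin{theorem}\label{main}
Suppose that RH is false, and let $n_0$ be the least $n$ with $\lambda_n<0$. Then
\[
 \frac{1}{2\delta}\log\frac1\delta<n_0\le\frac{2.2}{\delta}\log\frac1\delta .
\]
In particular, if $\rho$ is any zero with $\beta>\frac12$ and $X=|\rho|^2/(\beta-\frac12)$, then $n_0\le2.2X\log X$.
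\end{theorem}

This follows from two implications, the second of which is the principal step.

\begin{theorem}\label{two}
The following hold unconditionally.
\begin{itemize}
\item[(i)] If $n\le 9\cdot10^{24}$, or if $R^n\le n^{1/2}$, then $\lambda_n>0$.
\item[(ii)] If $N\ge2$ and $\lambda_1,\dots,\lambda_N\ge0$, then $R^N\le N^2$.
\end{itemize}
\end{theorem}

Part (i) establishes Brown's range for the zeta function.

\begin{corollary}\label{brown}
If RH holds up to height $T\ge 2$, then $\lambda_n>0$ for $1\le n\le2T^2\log T$. In particular, $\lambda_n>0$ for $1\le n\le5\cdot10^{26}$.
\end{corollary}

For large $N$, the exponent in (ii) can be lowered almost to $1$.

\begin{theorem}\label{sharp}
Let $0\le\mu\le1$, and suppose that $|\zeta(s)|\le c|s|^\mu$ on the line $\Re s=\frac12$. For each $\varepsilon>0$ there is an $N_0$, effectively computable from $c$, $\mu$ and $\varepsilon$, with the following property. If $N\ge N_0$ and $\lambda_1,\dots,\lambda_N\ge0$, then
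\[
 R^N\le N^{1+\mu/2+\varepsilon}.
\]
\end{theorem}

By Bourgain's theorem \cite{Bo} any $\mu>\frac{13}{84}$ is admissible, which gives the exponent $1.078$. The Lindel\"of hypothesis gives $1+\varepsilon$.

If the value of the constant is of no concern, the upper bound needs only an estimate for the number of zeros.

\begin{theorem}\label{general}
Let $q,m\ge1$. Let $\cR$ be a multiset in the strip $0\le\Re s\le1$, with $1\notin\cR$, such that
\begin{equation}\label{count}
 \#\{\rho\in\cR:|\gamma-t|\le1\}\le\log q+m\log(|t|+2)\qquad(t\in\mathbb R).
\end{equation}
Suppose that $\beta>\frac12$ for some $\rho\in\cR$, and define $\lambda_n$ and $\delta$ by \eqref{lambda} and \eqref{Rdelta}, with $\rho$ running through $\cR$. Then $\lambda_n<0$ for some
\[
 n\ll
 \begin{cases}
 \delta^{-1}\big(\log q+m\log(1/\delta)\big)&\text{if }\delta\le10^{-4},\\
 (\log q+m)\log(\log q+m+1)&\text{if }\delta>10^{-4}.
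 \end{cases}
\]
The implied constant is absolute and effective.
\end{theorem}

\noindent{\it Remarks}. (i) Theorem \ref{general} applies to the Dedekind zeta function of a number field $K$, with $\log q\ll\log d_K$ and $m\ll[K:\mathbb Q]$, by \cite[Lemma 5.4]{LO}. After replacing $\rho$ by $\rho/\tau$, where $1\le\tau<2$, it also covers the $\tau$-Li coefficients of \cite{Fr,Pa}.\\
(ii) We do not obtain an asymptotic formula for $n_0$. The exponent $\frac12$ in Theorem \ref{two} allows for a positive proportion of the zeros to lie off the line. If at most $n^{\varepsilon}$ zeros with $|\gamma|\le\sqrt n$ do so, then \eqref{V} and \eqref{U} below give the exponent $1-\varepsilon$. This matches Theorem \ref{sharp} under the Lindel\"of hypothesis.

\section{A local form of Tur\'an's power sum method}

\subsection{Averages of the Green function}
For $u,v$ in the unit disc, let $p(u,v)=|u-v|/|1-\bar uv|$ be the pseudo-hyperbolic distance. If $p(w,u)=r$ and $p(u,v)=b$, then
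\begin{equation}\label{triangle}
 \frac{|r-b|}{1-rb}\le p(w,v)\le\frac{r+b}{1+rb}
\end{equation}
(see \cite[Chapter I, \S1]{Ga}). For $0<\kappa\le\frac1{25}$ and $0\le b<1$, we average the Green function against the arcsine probability measure on $[0,\kappa]$:
\[
 \psi_\kappa(b)=\frac1\pi\int_0^\kappa\log\frac{1-rb}{|r-b|}\,\frac{dr}{\sqrt{r(\kappa-r)}} .
\]

\begin{lemma}\label{green}
Uniformly for $0<\kappa\le\frac1{25}$ and $0\le b<1$,
\begin{itemize}
\item[(i)] $\psi_\kappa(b)\le1.02\,(1-b^2)\log(4/\kappa)$,
\item[(ii)] $\displaystyle\psi_\kappa(b)\le\Big(1+O\Big(\frac1{\log(1/\kappa)}\Big)\Big)\log\frac{1+\kappa b}{b+\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
The arcsine measure is the equilibrium measure of $[0,\kappa]$, an interval of capacity $\kappa/4$. Since $1-rb\le1$, it follows that
\begin{equation}\label{cap}
 \psi_\kappa(b)\le\log(4/\kappa).
\end{equation}
This gives (i) for $b\le\frac1{10}$. For larger $b$ the logarithm in the integrand increases with $r$, so
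\[
 \psi_\kappa(b)\le g(b):=\log\frac{1-b/25}{b-1/25}.
\]
The function $g$ is convex on $[\frac1{10},1]$, with $g(\frac1{10})<2.82$ and $g(1)=0$. Hence $g(b)\le3.2(1-b)$, and (i) follows.

For (ii), write $G=\log\frac{1+\kappa b}{b+\kappa}$. If $b\le2\kappa$, then \eqref{cap} gives $\psi_\kappa(b)\le G+\log12$. If $b>2\kappa$, then $\psi_\kappa(b)\le\log\frac1{b-\kappa}\le G+\log3$. This proves (ii) for $b\le\sqrt\kappa$, since in that range $G\ge\log\frac1{2\sqrt\kappa}$.

Now let $b>\sqrt\kappa$. The function $w\mapsto\log|(1-bw)/(w-b)|$ is positive and harmonic in $|w|<\sqrt\kappa$, and its value at $w=-\kappa$ is $G$. By Harnack's inequality, its values on $[0,\kappa]$ are at most $\big(\frac{1+\sqrt\kappa}{1-\sqrt\kappa}\big)^2G$. Averaging gives (ii).
\end{proof}

\subsection{Lower bounds for power sums}
In this subsection $z_1,\dots,z_k$ are complex numbers of modulus greater than $1$, with repetitions allowed, and $s_n=z_1^n+\dots+z_k^n$.

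\begin{theorem}\label{local}
Put $d=1-|z_1|^{-1}$ and $b_j=p(1/z_1,1/z_j)$. For every integer $J\ge1$ and every $0<\kappa\le\frac1{25}$,
\begin{equation}\label{localineq}
 \sum_{n=1}^J|s_n|+\sum_{j=1}^k\frac{|z_j|}{|z_j|-1}
 \ \ge\ \frac{12}{d}\exp\Big(\frac{1-\kappa}{1+\kappa}Jd-\sum_{j=1}^k\psi_\kappa(b_j)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Denote the left side of \eqref{localineq} by $W$. With $a_j=1/z_j$, set
\[
 h(w)=\sum_{j=1}^k\frac{a_j^{-J}}{a_j-w},\qquad B(w)=\prod_{j=1}^k\frac{w-a_j}{1-\bar a_jw}.
\]
Summing a geometric progression gives
\begin{equation}\label{tail}
 w^Jh(w)=\sum_{j=1}^k\frac1{a_j-w}-\sum_{n=1}^Js_nw^{n-1}.
\end{equation}
On the unit circle we therefore have $|h|\le W$, while $|B|=1$ there. The product $Bh$ is holomorphic on the closed disc, so $|h|\le W/|B|$ inside it by the maximum principle.

By the definition of $\psi_\kappa$, there is an $r\in(0,\kappa)$, different from every $b_j$, for which
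\[
 \sum_{j=1}^k\log\frac{1-rb_j}{|r-b_j|}\le\Psi:=\sum_{j=1}^k\psi_\kappa(b_j).
\]
Let $\Gamma=\{w:p(w,a_1)=r\}$. This is a circle enclosing $a_1$, and its Euclidean radius is
\[
 \frac{r(1-|a_1|^2)}{1-r^2|a_1|^2}\le\frac{2\kappa d}{1-\kappa^2}\le\frac d{12}.
\]
For $w\in\Gamma$, the two inequalities in \eqref{triangle} give respectively
\[
 |B(w)|\ge e^{-\Psi}\qquad\text{and}\qquad
 |w|\le\frac{r+|a_1|}{1+r|a_1|}\le1-\frac{1-\kappa}{1+\kappa}d .
\]
By \eqref{tail}, the integral $-\frac1{2\pi i}\int_\Gamma w^Jh(w)\,dw$ counts the $a_j$ inside $\Gamma$, and so is at least $1$. Estimating it trivially, we obtain
\[
 1\le\frac d{12}\,\exp\Big(-\frac{1-\kappa}{1+\kappa}Jd\Big)\,We^{\Psi}. \qedhere
\]
\end{proof}

\noindent{\it Remarks}. (i) By Lemma \ref{green} (i), the exponential loss in \eqref{localineq} is governed by $\sum_j(1-b_j^2)$, a weighted count of the points near $z_1$. In our application this sum is $O(\log(1/\delta))$, although $k$ may be as large as a power of $1/\delta$.\\
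(ii) Choosing a circle on which a product over the $z_j$ is not too small is a device from Tur\'an's second main theorem (see \cite{ST} and \cite[Chapter 5]{Mo}). Removing unwanted poles by a multiplier that vanishes at them is familiar from Pintz's oscillation theorems \cite{Pi}. Kadiri, Ng and Wong \cite{KNW} used Harnack's inequality in the power sum method, applying it to the Fej\'er kernel.

The positivity of Li coefficients bounds power sums from above only. The next lemma converts such information into a bound for absolute values.

\begin{lemma}\label{onesided}
Let $Y\ge0$, and suppose that $s_n$ is real and $s_n\le Y$ for $1\le n\le N$. Let $H,K$ be positive integers with $HK<N$. Then there is an integer $J\in[N-HK,N]$ such that
\[
 \sum_{n=1}^J|s_n|\le2NY+\sum_{j=1}^k\frac{|z_j|}{|z_j-1|}
 \bigg(1+|z_j|^N\min\Big(1,\frac2{H|z_j-1|}\Big)^{K}\bigg).
\]
\end{lemma}

\begin{proof}
As $|s_n|\le2Y-s_n$, for each $J\le N$ we have
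\[
 \sum_{n=1}^J|s_n|\le2NY-\sum_{j=1}^k\frac{z_j}{z_j-1}(z_j^J-1).
\]
Take $J=N-HK+h_1+\dots+h_K$ and average over the integers $0\le h_i<H$. The mean of $z_j^J$ is
\[
 z_j^{N-HK}\Big(\frac1H\sum_{h=0}^{H-1}z_j^h\Big)^K .
\]
The expression in parentheses has modulus at most $|z_j|^H\min(1,2/(H|z_j-1|))$. The stated bound thus holds on average, and hence for some $J$.
\end{proof}

\section{The first negative coefficient}

We write $\eta=\beta-\frac12$ and $z_\rho=\exp(\delta_\rho+i\theta_\rho)$, with $|\theta_\rho|\le\pi$. From $|\rho|^2-|\rho-1|^2=2\eta$ we get
\begin{equation}\label{deltarho}
 \frac{\eta}{|\rho|^2}\le\delta_\rho\le\frac{\eta}{|\rho-1|^2},\qquad\text{and so}\qquad|\delta_\rho|\le\frac1{2\gamma^2}.
\end{equation}
Also $|\theta_\rho|=\arctan(\beta/|\gamma|)+\arctan((1-\beta)/|\gamma|)$, whence
\begin{equation}\label{thetarho}
 \frac1{|\gamma|}-\frac1{3|\gamma|^3}\le|\theta_\rho|\le\frac1{|\gamma|}.
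\end{equation}
The symmetry $\rho\mapsto1-\bar\rho$ preserves $\theta_\rho$ and changes the sign of $\delta_\rho$. Therefore
\begin{equation}\label{cosh}
 \lambda_n=\sum_\rho\big(1-\cosh(n\delta_\rho)\cos(n\theta_\rho)\big).
\end{equation}

We use two explicit results. The first is the theorem of Platt and Trudgian \cite{PT} that RH holds up to height $H_0=3\cdot10^{12}$. It implies $\delta\le1/(2H_0^2)$. The second concerns the number $\cN(T)$ of zeros with $0<\gamma\le T$, and is a weak form of Rosser's estimate \cite[Theorem 19]{Ro}:
\begin{equation}\label{rosser}
 \Big|\cN(T)-\frac T{2\pi}\log\frac T{2\pi e}\Big|\le\log T\qquad(T\ge100).
\end{equation}
From this and partial summation, for $T\ge100$,
\begin{equation}\label{sums}
 \cN(T)\le\frac{T\log T}{2\pi},\qquad\sum_{|\gamma|>T}\frac1{\gamma^2}\le\frac{2(\log T+1)}{\pi T}.
\end{equation}

\subsection{The range of positivity}

\begin{proof}[Proof of Theorem \ref{two} {\rm(i)}]
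By \eqref{cosh} we have $\lambda_n\ge U_n-V_n$, where
\[
 U_n=\sum_\rho(1-\cos n\theta_\rho),\qquad V_n=\sum_\rho(\cosh n\delta_\rho-1).
\]
Let $\nu_n$ be the number of zeros with $\beta>\frac12$ and $|\gamma|\le\sqrt n$. These zeros and their reflections each contribute at most $R^n/2$ to $V_n$. Any other zero off the line has $|\gamma|>\max(H_0,\sqrt n)$. It contributes at most $n/(6\gamma^2)$, because $\cosh x-1\le x/3$ on $[0,\frac12]$. Thus \eqref{sums} gives
\begin{equation}\label{V}
 V_n\le\nu_nR^n+10^{-11}n .
\end{equation}

If $n\ge400$ and $n/4<|\gamma|\le3n/5$, then $\cos n\theta_\rho\le0$ by \eqref{thetarho}. Counting these zeros by \eqref{rosser}, we find that
\begin{equation}\label{U}
 U_n\ge\frac{0.35\,n}\pi\log\frac n{8\pi}-4\log n\ge
 \begin{cases}0.1\,n&\text{if }n\ge400,\\0.1\,n\log n&\text{if }n>H_0^2.\end{cases}
\end{equation}
If $n<400$, a single zero with $400<\gamma\le1000$ shows that $U_n>10^{-7}$.

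For $n\le H_0^2$ we have $\nu_n=0$, and so $U_n>V_n$. If $n>H_0^2$ and $R^n\le\sqrt n$, then
\[
 \nu_nR^n\le\sqrt n\,\cN(\sqrt n)\le\frac{n\log n}{4\pi}<0.08\,n\log n,
\]
and again $U_n>V_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{brown}]
We may assume that $T\ge H_0$ and $H_0^2<n\le2T^2\log T$. Then $n/\log n\le T^2$, while $\delta\le1/(2T^2)$ by \eqref{deltarho}. Hence $R^n\le\sqrt n$. The numerical statement is the case $T=H_0$.
\end{proof}

\subsection{From positivity to a zero-free region}
When $R>1$, we fix a zero $\rho_0=\frac12+\eta_0+i\gamma_0$ with $\gamma_0>0$ and $|z_{\rho_0}|=R$. Given $N$, let
\[
 \Lo=\log N,\qquad \cZ=\{\rho:\delta_\rho>1/N\}.
\]
The map $s\mapsto1-1/s$ takes the half-plane $\Re s>\frac12$ conformally onto the unit disc. So for $\rho\in\cZ$ the distance $b_\rho=p(1/z_{\rho_0},1/z_\rho)$ equals $|\rho-\rho_0|/|\rho+\bar\rho_0-1|$. Writing $y=\gamma-\gamma_0$, we obtain
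\begin{equation}\label{brho}
 1-b_\rho^2=\frac{4\eta\eta_0}{(\eta+\eta_0)^2+y^2}\le\frac{(\eta+\eta_0)^2}{(\eta+\eta_0)^2+y^2}\le\frac1{1+y^2}.
\end{equation}

Both of our upper bounds for $\zeta(s)$ come from the following inequality.

\begin{lemma}\label{key}
Let $N\ge10^{27}$. Suppose that $\lambda_1,\dots,\lambda_N\ge0$ and $N\le R^N\le2N^2$. Then, for $0<\kappa\le\frac1{25}$,
\begin{equation}\label{keyineq}
 (1-14N^{-1/6})\,\frac{1-\kappa}{1+\kappa}\,N\delta\le\Lo+2\log\Lo+\Psi_\kappa,
 \qquad\text{where }\ \Psi_\kappa=\sum_{\rho\in\cZ}\psi_\kappa(b_\rho).
\end{equation}
\end{lemma}

\begin{proof}
The multiset $\cZ$ contains $\rho_0$ and is closed under conjugation. By \eqref{deltarho}, its elements satisfy $|\rho-1|\le\sqrt{N/2}$, and so $|\rho|\le\sqrt N$. In particular $|\cZ|\le\sqrt N\Lo$.

Put $s_n=\sum_{\rho\in\cZ}z_\rho^n$, and let $n\le N$. A zero outside $\cZ$ contributes at most $1+e<4$ to \eqref{lambda}. For $|\gamma|>N$ we have $\cos n\theta_\rho>0$, so the corresponding term of \eqref{cosh} is at most $1-\cos n\theta_\rho\le N^2/(2\gamma^2)$. Since $\lambda_n\ge0$, it follows from \eqref{sums} that
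\[
 s_n\le8\,\cN(N)+\frac{N(\Lo+1)}\pi\le2N\Lo .
\]

We apply Lemma \ref{onesided} with $K=6$ and $H=\lceil2N^{5/6}\rceil$. For $\rho\in\cZ$,
\[
 \frac{|z_\rho|}{|z_\rho-1|}=|\rho|\le\sqrt N,\qquad
 \frac2{H|z_\rho-1|}=\frac{2|\rho-1|}H\le N^{-1/3},\qquad
 \frac{|z_\rho|}{|z_\rho|-1}\le N+1 .
\]
As $R^N\le2N^2$, we obtain an integer $J\ge(1-13N^{-1/6})N$ such that
\[
 \sum_{n=1}^J|s_n|+\sum_{\rho\in\cZ}\frac{|z_\rho|}{|z_\rho|-1}
 \le4N^2\Lo+3N\Lo+2N^{3/2}\Lo\le5N^2\Lo .
\]
Theorem \ref{local}, with $z_1=z_{\rho_0}$ and $d=1-e^{-\delta}$, now yields
\[
 \frac{1-\kappa}{1+\kappa}Jd\le\log\frac{5N^2\Lo d}{12}+\Psi_\kappa .
\]
Finally, $(1-N^{-1/6})\delta\le d\le\delta\le2.02\Lo/N$, and \eqref{keyineq} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two} {\rm(ii)}]
Suppose that the assertion fails. We may take $N\ge2$ to be the least integer with $R^N>N^2$. Then $N/\log N>2/\delta\ge4H_0^2$, which forces $N\ge10^{27}$ and $\Lo>62$. By minimality $R^N\le R(N-1)^2\le2N^2$. So Lemma \ref{key} applies, and we choose $\kappa=\frac1{25}$.

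Let $\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $s_0=\frac32+i\gamma_0$. Then
\[
 \Re\frac{\xi'}\xi(s_0)=\sum_\rho\Re\frac1{s_0-\rho},
\]
and every term is positive. For $\rho\in\cZ$, the zeros $\rho$ and $1-\bar\rho$ together contribute
\[
 P_\rho=\frac{1-\eta}{(1-\eta)^2+y^2}+\frac{1+\eta}{(1+\eta)^2+y^2}.
\]
Since $\eta\le\frac12$, a short calculation gives
\begin{align*}
 \frac2{P_\rho}&=1+y^2+\eta^2\Big(\frac{4y^2}{1-\eta^2+y^2}-1\Big)\\
 &\le1+y^2+\max\Big(0,\frac{y^2}{y^2+3/4}-\frac14\Big)\le\frac65(1+y^2).
\end{align*}
The last step amounts to $4y^4-8y^2+\frac{27}4\ge0$. Hence $1-b_\rho^2\le\frac35P_\rho$ by \eqref{brho}.

Next, $\gamma_0^2\le1/(2\delta)\le N/(4\Lo)\le N/248$. Stirling's formula and the bound $|\zeta'/\zeta(s_0)|\le-\zeta'/\zeta(\frac32)<2$ therefore give
\[
 \Re\frac{\xi'}\xi(s_0)\le\frac12\log\frac{\gamma_0}{2\pi}+2.01\le\frac\Lo4 .
\]
As $1.02\log100<4.7$, Lemma \ref{green} (i) shows that
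\[
 \Psi_\kappa\le4.7\cdot\frac35\cdot\frac\Lo4=0.705\Lo .
\]
Moreover $2\log\Lo\le0.134\Lo$. Thus the right side of \eqref{keyineq} is at most $1.839\Lo$. Its left side is at least $0.9995\cdot\frac{12}{13}\cdot2\Lo>1.845\Lo$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=1/\delta$, so that $\log D>58$. For $N=\lfloor2.2D\log D\rfloor$ we have
\[
 N\delta\ge2.2\log D-1>2\log D+2\log(2.2\log D)\ge2\log N .
\]
Hence $n_0\le N$ by Theorem \ref{two} (ii). By part (i), $n_0>H_0^2$ and $n_0>\frac12D\log n_0$. It follows that $n_0>D$, and then that $n_0>\frac12D\log D$. The last assertion holds because $D\le X$, by \eqref{deltarho}.
\end{proof}

\subsection{Lowering the exponent}
The maximality of $|z_{\rho_0}|$ provides a zero-free rectangle immediately to the right of $\rho_0$. We exploit it through a local version of an argument of Littlewood (compare \cite[\S14.2]{Ti}).

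\begin{lemma}\label{littlewood}
Let $0<\omega\le\frac1{10}$, $\frac12\le\sigma_0\le\frac{11}{10}$ and $T\ge10$. Suppose that $\zeta(s)\ne0$ for $\Re s>\sigma_0$ and $|\Im s-T|\le2$. Then, for $\sigma_0+\omega\le\sigma\le2$,
\[
 |\log\zeta(\sigma+iT)|+\Big|\frac{\zeta'}\zeta(\sigma+iT)\Big|\le C_1(\log T)^{1-c_1},
\]
where $C_1,c_1>0$ depend effectively on $\omega$ alone.
\end{lemma}

\begin{proof}
All discs below are centred at $2+iT$. On the open disc of radius $2-\sigma_0$, the function $\log\zeta$ is holomorphic and its real part is at most $O(\log T)$. By the Borel--Carath\'eodory theorem it is $O_\omega(\log T)$ on the disc of radius $2-\sigma_0-\omega/3$. It is $O(1)$ on the disc of radius $\frac12$. The three circles theorem bounds it as required on the disc of radius $2-\sigma_0-2\omega/3$, and Cauchy's estimate handles its derivative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
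We may assume that $\varepsilon\le1$, $N\ge10^{27}$ and $R^N\ge N$. Theorem \ref{two} (ii) gives $N\delta\le2\Lo$, so Lemma \ref{key} applies. Also $\gamma_0\le\sqrt N$.

Fix $\kappa$ so small that $\frac{1-\kappa}{1+\kappa}\ge1-\frac\varepsilon8$ and the first factor in Lemma \ref{green} (ii) is at most $1+\frac\varepsilon8$. By \eqref{keyineq}, it is enough to prove that
\begin{equation}\label{goal}
 \Psi_\kappa\le\tfrac12(\mu+\varepsilon)\Lo
\end{equation}
for large $N$. Lemma \ref{green} (i), \eqref{brho} and \eqref{rosser} give $\Psi_\kappa\ll_\kappa\log\gamma_0$. We may therefore suppose that $\log\gamma_0\ge\sqrt\Lo$, so that $\gamma_0$ is large. By \eqref{deltarho} and the symmetry of the zeros, we then have
\begin{equation}\label{box}
 |\eta|\le(1+\kappa/2)\,\eta_0\qquad\text{whenever }|\gamma-\gamma_0|\le2 .
\end{equation}
Let $\omega\le\frac1{10}$ be a small positive constant, to be chosen in the first of the following two cases.

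\smallskip
\noindent{\it Case 1: $\eta_0<\omega$.}
By the equality in \eqref{brho}, the zeros with $|y|>2$ contribute $O(\omega\log\gamma_0)$ to $\sum_{\cZ}(1-b_\rho^2)$. Put $s_1=\frac12+3\omega+i\gamma_0$. Every zero with $|y|\le2$ has $|\eta|\le2\omega$, and hence
\[
 \Re\frac1{s_1-\rho}\ge\frac\omega{25\omega^2+y^2}.
\]
If such a zero lies in $\cZ$, then \eqref{brho} gives $1-b_\rho^2\le25\omega\Re\frac1{s_1-\rho}$. By \cite[Theorem 9.6 (A)]{Ti} and Lemma \ref{littlewood},
\[
 \sum_{|y|\le2}\Re\frac1{s_1-\rho}=\Re\frac{\zeta'}\zeta(s_1)+O(\log\gamma_0)\ll\log\gamma_0 .
\]
The implied constant is absolute once $\gamma_0$ is large in terms of $\omega$. Thus $\Psi_\kappa\ll\omega\Lo\log(4/\kappa)$ by Lemma \ref{green} (i). We fix $\omega$, in terms of $\kappa$ and $\varepsilon$, so that \eqref{goal} follows.

\smallskip
\noindent{\it Case 2: $\eta_0\ge\omega$.}
Put
\[
 s_2=\tfrac12+(1+\kappa)\eta_0+i\gamma_0,\qquad \mathcal B(s)=\prod_{\rho\in\cZ}\frac{s-\rho}{s+\bar\rho-1}.
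\]
The images of $s_2$ and $\rho_0$ in the unit disc are at distance $\kappa/(2+\kappa)<\kappa$. By \eqref{triangle}, the factor of $\mathcal B(s_2)$ indexed by $\rho$ has modulus at most $(b_\rho+\kappa)/(1+\kappa b_\rho)$. Lemma \ref{green} (ii) now gives
\[
 \Psi_\kappa\le\Big(1+\frac\varepsilon8\Big)\log\frac1{|\mathcal B(s_2)|}.
\]
The function $(s-1)\zeta(s)/(s^{1+\mu}\mathcal B(s))$ is holomorphic and of polynomial growth in $\Re s\ge\frac12$, and its modulus is at most $c$ on the boundary. By the Phragm\'en--Lindel\"of principle the same bound holds at $s_2$. Therefore
\[
 \log\frac1{|\mathcal B(s_2)|}\le\mu\log\gamma_0-\log|\zeta(s_2)|+O_c(1).
\]
In view of \eqref{box}, Lemma \ref{littlewood} applies with $\kappa\omega/2$ in place of $\omega$. It gives $\log|\zeta(s_2)|=o(\log\gamma_0)$. Since $\log\gamma_0\le\Lo/2$, we obtain \eqref{goal}.

All of the estimates used are effective.
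\end{proof}

\section{General multisets}

For points of bounded height we use the following case of \cite[Theorem 2.2]{KNW}, which sharpens a theorem of Lagarias, Montgomery and Odlyzko \cite{LMO}.

\begin{lemma}[Kadiri, Ng and Wong]\label{knw}
Let $w_1,\dots,w_k\in\mathbb C$, with $w_1\ne0$ and $|w_i|\le|w_1|$ for all $i$. Put $M=\sum_i|w_i|/(|w_1|+|w_i|)$. Then $\Re\sum_iw_i^j\ge|w_1|^j/36$ for some integer $1\le j\le9M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
Adjoining the complex conjugates doubles $\lambda_n$, $\log q$ and $m$. We may thus assume that $\cR$ is closed under conjugation. The bounds \eqref{deltarho} and \eqref{thetarho} remain valid. They give $\Re(1-z_\rho^n)\ll n^2/\gamma^2$ for $|\gamma|>n$. Hence, by \eqref{count}, if $T\ge\max(2,\log q+m)$ and $n\le T$, then
\begin{equation}\label{crude}
 \#\{\rho\in\cR:|\gamma|\le T\}+\sum_{|\gamma|>T}|\Re(1-z_\rho^n)|\ll T(\log q+m\log T)\ll T^3 .
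\end{equation}
Below, $C_0$ is a large absolute constant on which no implied constant depends.

\smallskip
\noindent{\it Case 1: $\delta\le10^{-4}$.}
Put $L=\log q+m\log(1/\delta)$ and $N=\lceil C_0L/\delta\rceil$, and suppose that $\lambda_1,\dots,\lambda_N\ge0$. Choose $\rho_0$ with $|z_{\rho_0}|=R$, and define $\cZ$, $b_\rho$ and $s_n$ as in Section 3.2. By \eqref{crude}, $|\cZ|\ll N^3$ and $s_n\le O(N^3)$ for $n\le N$.

Apply Lemma \ref{onesided} with $H=\lfloor1/(4\delta)\rfloor$ and $K=\lceil N\delta\rceil$, so that $HK\le N/2$. If $|\rho-1|\le H/6$, then
\[
 |z_\rho|^N\Big(\frac2{H|z_\rho-1|}\Big)^K\le e^{N\delta}3^{-K}\le1 .
\]
Otherwise $\delta_\rho\le18/H^2\le\delta/10$ by \eqref{deltarho}. We obtain some $J\ge N/2$ for which the left side of \eqref{localineq} is $O(N^4e^{N\delta/10})$.

Since $|\Im\rho_0|+2\le1/\delta$, it follows from \eqref{brho} and \eqref{count} that $\sum_{\cZ}(1-b_\rho^2)\ll L$. Theorem \ref{local} and Lemma \ref{green} (i), with $\kappa=\frac1{25}$, now give
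\[
 0.4N\delta\le0.1N\delta+4\log N+O(L).
\]
But $\log N\le\log(N\delta)+L$, so $N\delta\ll L$. This is false when $C_0$ is large.

\smallskip
\noindent{\it Case 2: $\delta>10^{-4}$.}
Put $L=C_0(\log q+m)$, $T=L^2$ and $\ell=\lceil2\cdot10^5\log L\rceil$, so that $R^{\ell/2}\ge L^{10}$. We apply Lemma \ref{knw} to the numbers $z_\rho^\ell$ with $|\gamma|\le T$.

The points with $|z_\rho|\ge R^{1/2}$ have $|\gamma|\le100$ by \eqref{deltarho}, so there are $O(L)$ of them. Each of the other $O(L^6)$ points contributes at most $L^{-10}$ to $M$. Thus $M\ll L$, and there is a multiple $n\ll L\log L$ of $\ell$ with
\[
 \Re\sum_{|\gamma|\le T}z_\rho^n\ge\frac{R^n}{36}\ge\frac{L^{20}}{36}.
\]
For large $C_0$ we have $n\le T$, and \eqref{crude} gives $\lambda_n\le O(L^6)-L^{20}/36<0$.
\end{proof}

\end{document}
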